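\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Minimal spin of the string-free description of Dirac monopoles and dyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charge and a Dirac monopole can be described without a string by treating
their field angular momentum as a spin. We find the smallest description of
this kind for any number $N$ of dyons. Let $A$ be the area, in units of
$\hbar c/2$, of the convex polygon whose edges are the charge vectors
$(e_i,g_i)$ and minus their sum. Every rotationally covariant description free
of singularities needs a spin of at least $A$, and we construct one that uses
a single spin $A$. A second construction, with $2A$ spins $1/2$ and one
spinless two-level label, needs no vector potential at all. If covariance is
given up, the least number of components is $N$, or $N-1$ for a neutral system.
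The factor $(-1)^n$ reported between the descriptions with and without a string
is extended to all closed paths of $N$ dyons, and is shown to cancel from
observables. The results also give sharp many-body forms of Dirac's theorem on
nodal lines.
\end{abstract}

\maketitle

\section{Introduction}
Particles with electric charges $e_i$ and magnetic charges $g_i$ admit a quantum
theory when the numbers
\begin{equation}
 n_{ij}=\frac{2}{\hbar c}\,(e_ig_j-e_jg_i)
\label{eq:dirac}
\end{equation}
are integers~\cite{dirac31,zwanziger68}. A one-component wave function then
requires either singular strings or several gauge patches~\cite{wu75}.
For one charge and one monopole, with $n_{12}=n>0$, both can be avoided by
introducing a spin $n/2$~\cite{goldhaber65} or a rotating frame~\cite{bal80}.
Kang~\cite{kang20} derived this description from the local interaction of the
fields, with the field angular momentum in the role of the spin. He called it
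``Type I'', called the description with a string ``Type II'', and found that
their phase factors for one loop differ by $(-1)^n$.

For more than two particles, the existing formulations proceed pair by pair.
This is true of pairwise helicity~\cite{zwanziger72,csaki21} and of the explicit
construction, by Mouland and Tong~\cite{mouland24}, of the bundles of Friedman
and Sorkin~\cite{friedman79}. Giving each pair its own spin yields a Type-I
description with total spin up to $\frac12\sum_{i<j}|n_{ij}|$ and with
$\prod_{i<j}(|n_{ij}|+1)$ components. To our knowledge, it has not been
determined how much of this internal space is needed.

Here we settle this question for all $N$ and all charges. The least spin is the
area $A$ of a convex polygon formed by the charges, and one explicit spinor with
$2A+1$ components suffices. For a neutral system, $A$ is two to three times
smaller than the pairwise spin. For $k$ particles of each of the unit charges
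$\pm e$ and $\pm g$, the number of components falls from $2^{4k^2}$ to $2k^2+1$.
The saving is possible because three pair interactions running around a triangle
can be carried by one spin $1/2$, and the whole interaction splits into exactly
$2A$ triangles. We also find the least number of components when rotational
covariance is not required.

Our scope is the nonrelativistic mechanics of labelled point particles coupled
to one electromagnetic field. Strings are taken to have zero thickness.

Section~II sets up the two types of Lagrangian and states the results.
Section~III proves the lower bound on the spin, constructs the minimal spinors,
and evaluates the phase shift. Section~IV treats the Hamiltonians, their
duality, and the least number of components. Section~V compares the results with
the pairwise description and applies them to nodes and to effective monopoles.
Section~VI is a summary.

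\section{Field-interaction Lagrangian of $N$ dyons}
Write $\gamma_i=\sqrt{2/\hbar c}\,(e_i,g_i)$, so that
$n_{ij}=\gamma_i\wedge\gamma_j$, and let $\Gamma=\sum_{i=1}^N\gamma_i$.
The system is called neutral if $\Gamma=0$. We assume that no $\gamma_i$
vanishes and that some $n_{ij}$ is nonzero. A configuration
$x=(\mathbf r_1,\dots,\mathbf r_N)$ consists of distinct points, and ${\cal C}$
is the space of configurations. With $\mathbf u_{ij}$ the unit vector from
particle $i$ to particle $j$, the field angular momentum is
\begin{equation}
 \mathbf S=\sum_{i<j}\mathbf S_{ij},\qquad
 \mathbf S_{ij}=\frac{\hbar}{2}\,n_{ij}\mathbf u_{ij}.
\label{eq:S}
\end{equation}

For any complex unit vector $Z$, let $\alpha[Z]=iZ^\dagger dZ$ be its Berry
connection~\cite{berry84}. It is additive under tensor products and changes sign
under complex conjugation. For $i<j$, choose a unit two-spinor $\chi_{ij}$
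polarized along $\mathbf u_{ij}$, and put $\chi_{ji}=i\sigma_y\chi_{ij}^*$.
Then $\chi_{ji}$ is polarized along $\mathbf u_{ji}$, and
$\alpha[\chi_{ji}]=-\alpha[\chi_{ij}]$. The curvature $f_{ij}=d\alpha[\chi_{ij}]$
is $-1/2$ times the solid-angle form of $\mathbf u_{ij}$. The Lagrangian is
\begin{subequations}
\label{eq:L}
\begin{equation}
 {\cal L}\,dt={\cal L}_0\,dt+\hbar\,\alpha_D,\qquad
 \alpha_D=\sum_{i<j}n_{ij}\,\alpha[\chi_{ij}],
\end{equation}
where ${\cal L}_0$ is the kinetic energy minus a scalar potential $V$, such as
the Coulomb energy. The two-form
\begin{equation}
 F=d\alpha_D=\sum_{i<j}n_{ij}f_{ij}
\end{equation}
\end{subequations}
gives the Lorentz forces between the dyons~\cite{friedman79,mouland24}.

Both Lagrangians of Ref.~\onlinecite{kang20} are contained in Eq.~\eqref{eq:L}.
Let $(\theta,\phi)$ be the polar angles of $\mathbf r_i-\mathbf r_j$. The choice
$\chi_{ij}=(-e^{-i\phi}\sin\frac\theta2,\cos\frac\theta2)^T$ gives
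$\alpha[\chi_{ij}]=\frac12(1-\cos\theta)d\phi$. Then
$\hbar\alpha_D=\sum_i\mathbf\Pi_i\cdot d\mathbf r_i$ defines the field momenta
of Type II, with strings at $\theta=\pi$. If instead $\chi_{ij}$ is carried by a
frame with angular velocity $\boldsymbol\omega_{ij}$, the interaction term is
$\sum_{i<j}\boldsymbol\omega_{ij}\cdot\mathbf S_{ij}$. This is Type I with one
frame for each pair.

A lower bound needs a definition that does not presuppose pairs. A
\emph{Type-I description} consists of a finite-dimensional internal Hilbert
space $W$, a rank-one projector $P(x)=ZZ^\dagger$ on $W$, and a real one-form
$\beta$, such that $P$ and $\beta$ are smooth on all of ${\cal C}$ and
\begin{equation}
 F=d\alpha[Z]+d\beta .
\label{eq:def}
\end{equation}
Its interaction term is $\hbar(\alpha[Z]+\beta)$, and $\dim W$ is its number of
components. We call it \emph{potential-free} if $\beta=0$. We call it
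\emph{covariant} if $W$ carries a unitary representation $D$ of SU(2), with spin
operator $\mathbf s$, and
\begin{equation}
 P(R_Ux)=D(U)P(x)D(U)^\dagger ,
\end{equation}
where $R_U$ is the rotation belonging to $U$.

The following criterion produces such descriptions. Let $Z$ be a unit vector
depending smoothly on $x$ and on the pair spinors. Suppose that the rephasing
$\chi_{ij}\to e^{i\delta_{ij}}\chi_{ij}$ ($i<j$) acts on it as
\begin{equation}
 Z\to e^{i\delta}Z,\qquad \delta=\sum_{i<j}n_{ij}\delta_{ij}.
\label{eq:weight}
\end{equation}
Both $\alpha_D$ and $\alpha[Z]$ then shift by $-d\delta$. Hence $ZZ^\dagger$ and
$\beta=\alpha_D-\alpha[Z]$ do not depend on the phases. They are smooth
everywhere, because the pair spinors can be chosen smoothly near any
configuration, and they satisfy Eq.~\eqref{eq:def}.

We now define the \emph{charge polygon}. If $\Gamma\ne0$, add the vector
$\gamma_0=-\Gamma$ to the list of charges. Label the vectors in counterclockwise
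order of their directions, beginning with $\gamma_0$ if it is present. Placed
head to tail, they bound a convex polygon, whose area is
\begin{equation}
 A=\frac12\sum_{i<j}n_{ij}.
\label{eq:area}
\end{equation}
The index $0$ may be included in this sum or left out, since
$\gamma_0\wedge\Gamma=0$. Our results are the following.

(i) In every covariant description, $\hbar A$ is an eigenvalue of $s_z$. Thus
$W$ contains a spin of at least $A$, and $\dim W\ge 2A+1$.

(ii) There is a covariant description in which $W$ is a single spin $A$.

(iii) There is a covariant, potential-free description in which $W$ consists of
$2A$ spins $1/2$ and one spinless two-level label. It satisfies
$\langle\mathbf s\rangle=\mathbf S$ at every configuration. By (i), no smaller
number of spins $1/2$ is possible.

(iv) Without covariance, the least number of components is
\begin{equation}
 M_{\min}=\begin{cases} N, & \Gamma\ne0,\\ N-1, & \Gamma=0.\end{cases}
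\label{eq:Mmin}
\end{equation}

\section{Quantum theory with the minimal spin}
\subsection{Lower bound}
The bound comes from collinear configurations, whose rotation phases are known
from Refs.~\onlinecite{mouland24,manschot11}. Consider the sphere of
configurations $\mathbf r_k=k\hat{\mathbf v}$, where $\hat{\mathbf v}$ is a unit
vector with polar angles $(\theta,\phi)$. On it,
$\mathbf u_{ij}=\hat{\mathbf v}$ for all $i<j$, so the flux of $F$ is
$-2\pi\sum_{i<j}n_{ij}=-4\pi A$.

Rotations about the $z$ axis fix the configuration with
$\hat{\mathbf v}=\hat{\mathbf z}$. By covariance, its internal state $Z_0$ obeys
$s_zZ_0=\hbar mZ_0$ for some $m$. Elsewhere on the sphere we may take
$Z=e^{-i\phi s_z/\hbar}e^{-i\theta s_y/\hbar}Z_0$. Since $s_x$ and $s_y$ have
zero mean in $Z_0$, we get $\alpha[Z]=m\cos\theta\,d\phi$, whose curvature has
flux $-4\pi m$. The flux of $d\beta$ is zero. Equation~\eqref{eq:def} therefore
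gives $m=A$, which proves (i).

\subsection{Decomposition into triples}
In this subsection the indices include $0$ when $\Gamma\neq0$, so that
$\sum_i\gamma_i=0$. We show that there are integers $t_{ijk}$, totally
antisymmetric in their indices, such that
\begin{subequations}
\label{eq:triples}
\begin{equation}
 n_{ij}=\sum_k t_{ijk},\qquad t_{ijk}\ge0\quad(i<j<k).
\label{eq:t}
\end{equation}
When the first relation is summed over $i<j$, a triple $i<j<k$ contributes
$t_{ijk}+t_{jki}+t_{ikj}=t_{ijk}$. It follows that
\begin{equation}
 \sum_{i<j<k}t_{ijk}=2A .
\end{equation}
\end{subequations}
The idea comes from the triple-crossing diagrams of Thurston~\cite{thurston04}
and of Goncharov and Kenyon~\cite{goncharov13}, who attach to a lattice polygon
a diagram with $2A$ crossings. We give a direct proof with a multigrid of the
kind introduced by de Bruijn~\cite{debruijn81}.

Because the $n_{ij}$ are integers, the $\gamma_i$ generate a lattice whose unit
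cell has integer area. After a linear map of determinant one, we may therefore
assume $\gamma_i\in\mathbb Z^2$. For $q\in\mathbb R^2$ and $\tau\in\mathbb R$,
define
\begin{equation}
 h_i=\gamma_i\cdot q+|\gamma_i|\tau+b_i,\qquad
 K=\sum_i\lfloor h_i\rfloor ,
\end{equation}
with constants $b_i$. The set on which $h_i$ is an integer is called wall $i$.
The walls and the function $K$ are unchanged by integer shifts of $q$, the
latter because $\sum_i\gamma_i=0$. We thus take $q$ on the torus
$\mathbb R^2/\mathbb Z^2$. The difference $K-\tau\sum_i|\gamma_i|$ is bounded.

The gradients $\nabla h_i=(\gamma_i,|\gamma_i|)$ lie on a circular cone in
counterclockwise order. Hence
\begin{equation}
 \Delta_{ijk}=(\nabla h_i\times\nabla h_j)\cdot\nabla h_k
\end{equation}
is nonnegative for $i<j<k$, and it vanishes only if two of the three gradients
are parallel. Choose the $b_i$ so that walls with parallel gradients are
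disjoint and no four walls share a point. This is possible because, in either
case, the gradients involved are linearly dependent, so a common point forces
$(b_i)$ into one of countably many hyperplanes.

Let $t_{ijk}$ be $\operatorname{sgn}\Delta_{ijk}$ times the number of points
that lie on the walls $i,j,k$ and have $K=0$. This number is finite, since the
intersections are transverse and $K=0$ confines $\tau$ to a bounded interval.
The antisymmetry and the sign in Eq.~\eqref{eq:t} hold by construction.

It remains to evaluate $\sum_kt_{ijk}$. If $\nabla h_i$ and $\nabla h_j$ are
parallel, this sum and $n_{ij}$ both vanish. Otherwise, follow the curves in
which the walls $i$ and $j$ meet, in the direction
$\nabla h_i\times\nabla h_j$. The $\tau$ component of this vector is $n_{ij}$.
When a curve crosses a wall $k$, the function $K$ jumps by
$\operatorname{sgn}\Delta_{ijk}$, and at the crossing point it takes the larger
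of its two neighboring values. Thus $\sum_kt_{ijk}$ is the number of steps from
$K=-1$ to $K=0$ minus the number of reverse steps.

If $n_{ij}=0$, the curves are closed loops at constant $\tau$, and the net number
is zero. If $n_{ij}\ne0$, the two walls meet each torus of constant $\tau$ in
$|n_{ij}|$ common points, so there are $|n_{ij}|$ infinite lines. Along each of
them, $K$ runs from $-\infty$ to $+\infty$ if $n_{ij}>0$, and the opposite way if
$n_{ij}<0$. The net number is $n_{ij}$ in every case, which proves
Eq.~\eqref{eq:triples}.

\subsection{One spin $1/2$ for a triangle}
Take three particles $i,j,k$, and abbreviate
$(\chi_1,\chi_2,\chi_3)=(\chi_{ij},\chi_{jk},\chi_{ki})$. We construct two unit
two-spinors $\zeta^\pm$, linear in each $\chi_a$, such that
\begin{subequations}
\label{eq:triangle}
\begin{align}
 \frac12\sum_\pm\zeta^\pm\zeta^{\pm\dagger}
   &=\sum_{a=1}^3\chi_a\chi_a^\dagger-1 ,\label{eq:rho}\\
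 \frac12\sum_\pm\alpha[\zeta^\pm]&=\sum_{a=1}^3\alpha[\chi_a].\label{eq:conn}
\end{align}
\end{subequations}

Let $l_a$ and $\mathbf u_a$ be the lengths and directions of the three sides,
so that $\sum_al_a\mathbf u_a=0$. Put $\lambda=\frac12\sum_al_a$ and
$[ab]=\det(\chi_a,\chi_b)$. Define
\begin{equation}
 y_1=\frac{\sqrt{l_2l_3}}{\lambda}\,[23]\,\chi_1 ,
\end{equation}
and $y_2,y_3$ by cyclic permutation. The identity
$[23]\chi_1+[31]\chi_2+[12]\chi_3=0$ gives
\begin{equation}
 \sum_a\sqrt{l_a}\,y_a=0 .
\label{eq:schouten}
\end{equation}
Since $|[23]|^2=\frac12(1-\mathbf u_2\cdot\mathbf u_3)$, the law of cosines gives
$l_2l_3|[23]|^2=\lambda(\lambda-l_1)$. Using
$\chi_a\chi_a^\dagger=\frac12(1+\mathbf u_a\cdot\boldsymbol\sigma)$ and the
closure of the triangle, we obtain
\begin{equation}
 \sum_ay_ay_a^\dagger
 =\sum_a\Big(1-\frac{l_a}{\lambda}\Big)\chi_a\chi_a^\dagger
 =\sum_a\chi_a\chi_a^\dagger-1 .
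\label{eq:yy}
\end{equation}

Next, introduce the real orthonormal triad
\begin{equation}
\begin{split}
 \ell&=(\sqrt{l_1},\sqrt{l_2},\sqrt{l_3})/\sqrt{2\lambda},\\
 \mu&=(\sqrt{l_2},-\sqrt{l_1},0)/\sqrt{l_1+l_2},\qquad \mu'=\ell\times\mu ,
\end{split}
\end{equation}
and set
\begin{equation}
 \zeta^\pm=\sum_a(\mu_a\pm i\mu'_a)\,y_a .
\label{eq:zeta}
\end{equation}
The coefficients are smooth for any three distinct points, collinear ones
included. The lengths and the brackets are rotation invariant, so $\zeta^\pm$
transform as spinors. Equation~\eqref{eq:rho} follows from
$\mu_a\mu_b+\mu'_a\mu'_b=\delta_{ab}-\ell_a\ell_b$ together with
Eqs.~\eqref{eq:schouten} and \eqref{eq:yy}.

By continuity, it is enough to verify the normalization and Eq.~\eqref{eq:conn}
near a noncollinear configuration. There we can choose a smooth
$U\in\mathrm{SU(2)}$ that rotates the $xz$ plane into the plane of the triangle.
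A spinor polarized in the $xz$ plane is real up to a phase. Therefore
$\chi_a=e^{i\delta_a}U\kappa_a$ with real unit spinors $\kappa_a$, and
Eq.~\eqref{eq:zeta} takes the form
\begin{equation}
 \zeta^\pm=e^{i(\delta_1+\delta_2+\delta_3)}U\kappa^\pm,\qquad
 \kappa^-=(\kappa^+)^* .
\end{equation}
The two spinors thus have equal norms. The trace of Eq.~\eqref{eq:rho} shows
that both norms are one.

For any unit spinor $Z=e^{i\delta}U\kappa$, we have
\begin{equation}
 \alpha[Z]=-d\delta+i\,\mathrm{tr}\big(dU\,U^\dagger ZZ^\dagger\big)
 +\alpha[\kappa].
\end{equation}
Insert this on both sides of Eq.~\eqref{eq:conn}. The first terms agree. The
second terms agree by Eq.~\eqref{eq:rho}, because $dU\,U^\dagger$ is traceless.
The third terms drop out, because $\alpha[\kappa_a]=0$ and
$\alpha[\kappa^-]=-\alpha[\kappa^+]$. This establishes Eq.~\eqref{eq:triangle}.

\subsection{Spinor of the whole system}
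List each triple $i<j<k$ exactly $t_{ijk}$ times, and number the entries by
$p=1,\dots,2A$. For a triple of particles, let $\zeta_p^\pm$ be given by
Eq.~\eqref{eq:zeta}. For a triple $(0,j,k)$, let $\zeta_p^\pm=\chi_{jk}$. Form
the products
\begin{equation}
 Z^\pm=\zeta_1^\pm\otimes\cdots\otimes\zeta_{2A}^\pm .
\end{equation}
For $1\le i<j$, the number of entries that use $\chi_{ij}$ minus the number that
use $\chi_{ji}$ is $\sum_kt_{ijk}=n_{ij}$. Both products therefore obey
Eq.~\eqref{eq:weight}, and both are covariant.

Let $\mathrm{Sym}$ be the projection onto symmetric tensors, which form the
representation of spin $A$. In Majorana's representation~\cite{majorana32},
$\mathrm{Sym}\,Z^+$ is a product of $2A$ nonzero linear forms, so it never
vanishes. (Products of this kind, formed from the pair spinors themselves, are
used in Atiyah's approach to the Berry-Robbins problem~\cite{atiyah02}.) Hence
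\begin{equation}
 Y=\frac{\mathrm{Sym}\,Z^+}{\|\mathrm{Sym}\,Z^+\|}
\label{eq:Y}
\end{equation}
is a smooth covariant unit vector of spin $A$ that obeys Eq.~\eqref{eq:weight}.
This proves (ii), with the regular, rotation-invariant remainder
$\beta=\alpha_D-\alpha[Y]$.

To remove the remainder, take two orthonormal states $|\pm\rangle$ on which
rotations act trivially, and set
\begin{equation}
 X=\frac{1}{\sqrt2}\big(Z^+\otimes|+\rangle+Z^-\otimes|-\rangle\big).
\label{eq:X}
\end{equation}
This vector also obeys Eq.~\eqref{eq:weight}. Equations~\eqref{eq:triangle} and
\eqref{eq:t} give
\begin{subequations}
\label{eq:exact}
\begin{align}
 \alpha[X]&=\frac12\sum_{p,\pm}\alpha[\zeta_p^\pm]=\alpha_D ,\\
 X^\dagger\mathbf sX
 &=\frac\hbar4\sum_{p,\pm}\zeta_p^{\pm\dagger}\boldsymbol\sigma\zeta_p^\pm
 =\mathbf S ,
\end{align}
\end{subequations}
which proves (iii). For a single pair, every entry is $(0,1,2)$ and the label
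factors out. Both constructions then reduce to $\chi_{12}^{\otimes n}$, the spin
$n/2$ of Refs.~\onlinecite{goldhaber65,kang20}.

\subsection{Phase shift}
Let $x(t)$, $0\le t\le T$, be a closed path. Its Type-II phase shift $\varphi'$
is, modulo $2\pi$, the flux of $F$ through a disk spanning the path. The Type-I
phase shift is $\varphi=\int iX^\dagger\dot X\,dt$, where $X(t)$ is continuous
but need not return to its initial phase. Write $X(t)=e^{i\delta(t)}X_0(x(t))$
with $X_0$ smooth on the disk. Stokes' theorem gives
$\varphi=\varphi'-\delta(T)+\delta(0)$, or
\begin{equation}
 e^{i\varphi}\,X(0)^\dagger X(T)=e^{i\varphi'} .
\label{eq:phase}
\end{equation}

Suppose that each pair spinor is carried by a frame that returns to its initial
orientation. Let $\nu_{ij}$ be $0$ if this loop of frames is contractible in
SO(3), and $1$ otherwise. Then $\chi_{ij}(T)=(-1)^{\nu_{ij}}\chi_{ij}(0)$, and
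Eq.~\eqref{eq:weight} yields
\begin{equation}
 e^{i\varphi}=(-1)^{\sum_{i<j}n_{ij}\nu_{ij}}\;e^{i\varphi'} .
\label{eq:sign}
\end{equation}
For a rigid rotation of the system through $2\pi$, the sign is $(-1)^{2A}$. This
agrees with the fermion parity found in Ref.~\onlinecite{mouland24}.

For one pair, tie the frame to the tangent of the curve traced by
$\mathbf u_{12}$ on the sphere. Suppose that this curve is regular and that its
only self-intersections are $d$ transverse double points. Its stereographic image
has rotation number $d+1$ modulo two~\cite{whitney37}, so the sign is
$(-1)^{n(d+1)}$. A simple loop gives the factor $(-1)^n$ of
Ref.~\onlinecite{kang20}, while a figure-eight gives no sign.

Reference~\onlinecite{kang20} interprets this factor as a physical difference
between the two types. In the theory considered here it is not one. By
Eq.~\eqref{eq:phase}, it is cancelled by the overlap of the initial and final
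internal states. The next section shows that the equivalence is complete.

\section{Hamiltonian and duality}
\subsection{Hamiltonian}
A Type-I wave function is an ordinary function $\Psi:{\cal C}\to W$ with
$P\Psi=\Psi$. Write $\beta=\sum_i\boldsymbol\beta_i\cdot d\mathbf r_i$ and
$\mathbf p_i=-i\hbar\nabla_i$. The Hamiltonian is
\begin{equation}
 H=\sum_i\frac{\boldsymbol\pi_i^2}{2m_i}+V,\qquad
 \boldsymbol\pi_i=P(\mathbf p_i-\hbar\boldsymbol\beta_i)P .
\label{eq:H}
\end{equation}
Its kinetic part has smooth coefficients throughout ${\cal C}$.

For the description \eqref{eq:X}, the operator
$\mathbf J=\sum_i\mathbf r_i\times\mathbf p_i+\mathbf s$ commutes with $P$. By
Eq.~\eqref{eq:exact}, it acts on wave functions as
$\sum_i\mathbf r_i\times\boldsymbol\pi_i+\mathbf S$. For the relative motion of
one pair, the kinetic energy is therefore
$[p_r^2+(\mathbf J-\mathbf S)^2/r^2]/2m$, as in
Refs.~\onlinecite{goldhaber65,kang20}.

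The Type-II Hamiltonian is
\begin{equation}
 H'=\sum_i\frac{(\mathbf p_i-\mathbf\Pi_i)^2}{2m_i}+V .
\end{equation}
It acts on one-component wave functions, which change as
$\psi\to e^{-i\delta}\psi$ when the pair spinors are rephased. Such a function is
called smooth if it is smooth in every nonsingular local gauge.

\subsection{Duality}
We use three standard facts~\cite{cohen76,fadell01}. The space ${\cal C}$ is
simply connected. It has the homotopy type of a finite cell complex of dimension
$2N-2$. Its second homology group is freely generated by the spheres
$\Sigma_{ij}$ ($i<j$) on which particle $j$ closely surrounds particle $i$. We
orient $\Sigma_{ij}$ by $\mathbf u_{ij}$.

In any Type-I description, the connections $\alpha[Z]+\beta$ and $\alpha_D$ have
the same curvature. Since ${\cal C}$ is simply connected, they are gauge
equivalent. We can thus fix the phase of $Z$ so that $\alpha[Z]+\beta=\alpha_D$
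and Eq.~\eqref{eq:weight} holds. Then $\psi\mapsto\Psi=\psi Z$ is unitary, and
\begin{equation}
 \boldsymbol\pi_i(\psi Z)=\big[(\mathbf p_i-\mathbf\Pi_i)\psi\big]Z .
\end{equation}
This map carries $H'$ into $H$ on smooth functions of compact support in
${\cal C}$. It therefore also matches their self-adjoint extensions, with the
same spectra and transition amplitudes.

The duality relates components to nodes. If $Z$ has $M$ components, their
complex conjugates are $M$ smooth Type-II wave functions without a common zero.
A positive factor makes them normalizable. Conversely, any $M$ such functions
define a unit vector
\begin{equation}
 Z=(\psi_1^*,\dots,\psi_M^*)^T\Big/\Big(\sum_k|\psi_k|^2\Big)^{1/2}
\label{eq:nodes}
\end{equation}
that obeys Eq.~\eqref{eq:weight}, and hence a Type-I description.

\subsection{Least number of components}
We now prove (iv), starting with the upper bound. The projector of (ii) is a map
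from ${\cal C}$ to a complex projective space. By cellular approximation, it is
homotopic to a smooth map into the $(2N-2)$-skeleton, which lies in
$\mathbb{CP}^{N-1}$. A homotopy changes $d\alpha[Z]$ by an exact form, which can
be absorbed in $d\beta$. Thus $N$ components always suffice. This standard
dimension count also underlies the Lusternik-Schnirelmann category of
${\cal C}$~\cite{roth08}.

If $\Gamma=0$, the first $N-1$ charges span the plane and have a nonzero sum.
Take a description of these $N-1$ particles with $N-1$ components, and evaluate
it at the distinct points
\begin{equation}
 \mathbf r_i'=\frac{\mathbf r_N-\mathbf r_i}{|\mathbf r_N-\mathbf r_i|^2},
 \qquad i<N .
\end{equation}
Let $\mathbf u'_{ij}$ be the direction of $\mathbf r_j'-\mathbf r_i'$. It has
degree one on $\Sigma_{ij}$, because $\mathbf r\mapsto\mathbf r'$ preserves
orientation. It tends to $\mathbf u_{jN}$ as $j$ approaches $N$, and to
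$-\mathbf u_{iN}$ as $i$ approaches $N$. Its degrees on $\Sigma_{jN}$ and
$\Sigma_{iN}$ are therefore $1$ and $-1$. On all other generators it is nearly
constant and has degree zero. Up to exact forms, the resulting curvature is
\begin{equation}
 \sum_{i<j<N}n_{ij}(f_{ij}+f_{jN}-f_{iN})=F ,
\end{equation}
where neutrality was used in the form $\sum_{i<N}n_{ij}=n_{jN}$. So $N-1$
components suffice for a neutral system.

For the lower bound, first let $\Gamma\ne0$. We claim that the particles can be
relabelled so that
\begin{equation}
 w_k=(\gamma_1+\dots+\gamma_{k-1})\wedge\gamma_k\ne0,\quad k=2,\dots,N .
\label{eq:order}
\end{equation}
This is clear for $N=2$. For $N>2$, it is enough to find a charge $\gamma_j$ with
$\Gamma\wedge\gamma_j\ne0$ whose removal leaves a set spanning the plane. We can
then place it last and apply induction to the others, whose sum
$\Gamma-\gamma_j$ is nonzero. Pick any $\gamma_j$ with $\Gamma\wedge\gamma_j\ne0$.
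If the other charges span the plane, we are done. If they lie on one line, then
neither $\gamma_j$ nor $\Gamma$ lies on it, and any one of those other charges
has the required properties.

Now restrict $F$ to the nested spheres~\cite{cohen76} $\mathbf r_1=0$,
$\mathbf r_k=k\hat{\mathbf v}_k$, with independent unit vectors
$\hat{\mathbf v}_2,\dots,\hat{\mathbf v}_N$. For $l<k$, shrinking $\mathbf r_l$ to
zero deforms $\mathbf u_{lk}$ into $\hat{\mathbf v}_k$. Up to an exact form, $F$
is thus a sum of forms on the separate spheres, with fluxes $-2\pi w_k$, and
\begin{equation}
 \int F^{N-1}=(N-1)!\prod_{k=2}^N(-2\pi w_k)\ne0 .
\label{eq:top}
\end{equation}
With $M$ components, $d\alpha[Z]$ is the pullback of a two-form on
$\mathbb{CP}^{M-1}$. Its $k$th power vanishes for $k\ge M$, and $F^k$ is then
exact by Eq.~\eqref{eq:def}. Equation~\eqref{eq:top} forces $M\ge N$.

If $\Gamma=0$, apply this argument to the first $N-1$ particles, with particle
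$N$ fixed outside all the spheres. The forms $f_{kN}$ are exact on this cycle,
so $\int F^{N-2}\ne0$ and $M\ge N-1$. This completes the proof of
Eq.~\eqref{eq:Mmin}.

\section{Discussion}
\subsection{Comparison with the pairwise description}
Table~\ref{tab:examples} gives some examples. If the particles can be ordered so
that $n_{ij}\ge0$ for all $i<j$, the pairwise spin is already minimal, and the
gain is only in the number of components.

For a neutral system the spin itself is always reduced. The Minkowski sum of the
charge polygon and its negative has the edges $\pm\gamma_i$, so its area is
$\sum_{i<j}|n_{ij}|$. By the Brunn-Minkowski and Rogers-Shephard
inequalities~\cite{rogers57}, this area lies between $4A$ and $6A$. Hence
\begin{equation}
 2A\le\frac12\sum_{i<j}|n_{ij}|\le3A\qquad(\Gamma=0).
\end{equation}

The area also has a classical meaning. Equation~\eqref{eq:exact} implies
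$|\mathbf S|\le\hbar A$, and the collinear configurations of Sec.~III\,A attain
this value. The minimal spin is thus the largest field angular momentum that the
charges can produce.

\begin{table*}
\caption{Pairwise and minimal descriptions. The last two columns give the least
number of components with and without rotational covariance.}
\label{tab:examples}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Charges $\gamma_i$ & Pairwise spin & Pairwise components & $A$ & $2A+1$
 & $M_{\min}$\\ \hline
$(n,0)$, $(0,1)$ & $n/2$ & $n+1$ & $n/2$ & $n+1$ & $2$\\
$(1,0)$, $(0,1)$, $(-1,-1)$ & $3/2$ & $8$ & $1/2$ & $2$ & $2$\\
$k$ each of $(1,0)$, $(0,1)$ & $k^2/2$ & $2^{k^2}$ & $k^2/2$ & $k^2+1$ & $2k$\\
$k$ each of $(\pm1,0)$, $(0,\pm1)$ & $2k^2$ & $2^{4k^2}$ & $k^2$ & $2k^2+1$
 & $4k-1$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Nodes and gauge patches}
Dirac observed that every wave function of a charge in the field of a monopole
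has a nodal line~\cite{dirac31}. Result (iv) and Eq.~\eqref{eq:nodes} give the
many-body statement. Any $M_{\min}-1$ smooth wave functions vanish together at
some configuration, while $M_{\min}$ of them need not. In particular, a mixture
of fewer than $M_{\min}$ smooth states cannot have a positive density everywhere,
whatever the masses and the potential $V$.

The number $M_{\min}$ is also the least number of Wu-Yang patches, meaning open
sets that cover ${\cal C}$ and each carry a nonsingular gauge. A partition of
unity turns $M$ patches into $M$ wave functions without a common zero.
Conversely, the phase of $\psi_k$ fixes a nonsingular gauge on the set where
$\psi_k\ne0$.

There is a corresponding statement for angular momentum. A multiplet $\psi_{jm}$
of smooth wave functions with $\sum_m|\psi_{jm}|^2>0$ throughout ${\cal C}$ exists
if and only if
\begin{equation}
 j=A,\;A+1,\;A+2,\;\dots
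\label{eq:multiplets}
\end{equation}
Indeed, Eq.~\eqref{eq:nodes} turns such a multiplet into a covariant description
of spin $j$, to which (i) applies. For the converse, append $j-A$ factors
$\chi_{12}\otimes\chi_{21}$ to $Z^+$ in Eq.~\eqref{eq:Y}. They do not affect
Eq.~\eqref{eq:weight}, and the conjugate components of the result form the
required multiplet. For $N=2$, Eq.~\eqref{eq:multiplets} is the familiar list of
angular momenta of the monopole harmonics.

\subsection{Effective monopoles}
Suppose that the forces between dyons are to be produced as the Berry curvature
of an internal level that is nondegenerate throughout ${\cal C}$. Any connection
can be produced in this way in a large enough space~\cite{narasimhan61}. Our
results show that at least $M_{\min}$ levels are needed, and at least $2A+1$ if
the system is rotationally symmetric. The internal Hamiltonian
$E_0(1-XX^\dagger)$, with $E_0>0$, has a constant gap, and its ground state has
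the curvature $F$ exactly, with the least possible spin.

The label in Eq.~\eqref{eq:X} cannot always be dropped. For any covariant
projector, contracting $d\alpha[Z]$ with the generator of rotations about an
axis $\mathbf a$ gives $-d\langle\mathbf a\cdot\mathbf s\rangle/\hbar$. Applied
to each $f_{ij}$, the same formula gives $-d(\mathbf a\cdot\mathbf S)/\hbar$ for
$F$. If $\beta=0$, the vector $\langle\mathbf s\rangle-\mathbf S$ is therefore
constant, and covariance makes it zero. For the three dyons in
Table~\ref{tab:examples}, $\mathbf S$ vanishes when they form an equilateral
triangle. No pure state of a lone spin $1/2$ has this mean value.

We have not determined the least total number of components of a potential-free
description for general charges. Nor have we required $P$ to be covariant under
permutations of identical dyons.

\section{Conclusion}
We have extended the string-free description of a charge-monopole pair to any
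system of dyons and found its smallest form. The least spin is the area $A$ of
the charge polygon. It is attained by a single spin $A$ with a regular residual
potential, and by $2A$ spins $1/2$ and a two-level label with no potential.
Without rotational covariance, the least number of components is $N$, or $N-1$
for a neutral system. The same numbers fix how many gauge patches are needed and
which wave functions must share a node. All of these descriptions are unitarily
equivalent to the one with strings. The factor $(-1)^n$ between the two types is
the two-body case of Eq.~\eqref{eq:sign}, and it records the rotation of the
internal spin.

\begin{thebibliography}{99}
\bibitem{dirac31} P.~A.~M. Dirac, Proc. R. Soc. London A {\bf 133}, 60 (1931).
\bibitem{zwanziger68} D. Zwanziger, Phys. Rev. {\bf 176}, 1489 (1968);
 J. Schwinger, Science {\bf 165}, 757 (1969).
\bibitem{wu75} T.~T. Wu and C.~N. Yang, Phys. Rev. D {\bf 12}, 3845 (1975);
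 Nucl. Phys. B {\bf 107}, 365 (1976).
\bibitem{goldhaber65} A.~S. Goldhaber, Phys. Rev. {\bf 140}, B1407 (1965).
\bibitem{bal80} A.~P. Balachandran, G. Marmo, B.-S. Skagerstam, and A. Stern,
 Nucl. Phys. B {\bf 162}, 385 (1980).
\bibitem{kang20} K. Kang, ``Local field-interaction approach to the Dirac
 monopole,'' arXiv:2010.12192.
\bibitem{zwanziger72} D. Zwanziger, Phys. Rev. D {\bf 6}, 458 (1972).
\bibitem{csaki21} C. Cs\'aki, S. Hong, Y. Shirman, O. Telem, and J. Terning,
 Phys. Rev. Lett. {\bf 127}, 041601 (2021).
\bibitem{mouland24} R. Mouland and D. Tong, ``On the Hilbert space of dyons,''
 arXiv:2401.01924.
\bibitem{friedman79} J.~L. Friedman and R.~D. Sorkin, Phys. Rev. D {\bf 20},
 2511 (1979).
\bibitem{berry84} M.~V. Berry, Proc. R. Soc. London A {\bf 392}, 45 (1984).
\bibitem{manschot11} J. Manschot, B. Pioline, and A. Sen, J. High Energy Phys.
 07 (2011) 059.
\bibitem{thurston04} D.~P. Thurston, ``From dominoes to hexagons,''
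 arXiv:math/0405482.
\bibitem{goncharov13} A.~B. Goncharov and R. Kenyon, ``Dimers and cluster
 integrable systems,'' arXiv:1107.5588, Lemma 3.14.
\bibitem{debruijn81} N.~G. de Bruijn, Indag. Math. {\bf 43}, 39 (1981).
\bibitem{majorana32} E. Majorana, Nuovo Cimento {\bf 9}, 43 (1932).
\bibitem{atiyah02} M. Atiyah and P. Sutcliffe, ``The geometry of point
 particles,'' arXiv:hep-th/0105179. For a version on graphs, see J. Malkoun,
 arXiv:2508.13472.
\bibitem{whitney37} H. Whitney, Compositio Math. {\bf 4}, 276 (1937).
\bibitem{cohen76} F.~R. Cohen, T.~J. Lada, and J.~P. May, {\em The Homology of
 Iterated Loop Spaces}, Lecture Notes in Mathematics Vol.~533 (Springer, Berlin,
 1976).
\bibitem{fadell01} E.~R. Fadell and S.~Y. Husseini, {\em Geometry and Topology
 of Configuration Spaces} (Springer, Berlin, 2001).
\bibitem{roth08} F. Roth, ``On the category of Euclidean configuration spaces
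 and associated fibrations,'' arXiv:0904.1013.
\bibitem{rogers57} C.~A. Rogers and G.~C. Shephard, Arch. Math. {\bf 8}, 220
 (1957).
\bibitem{narasimhan61} M.~S. Narasimhan and S. Ramanan, Am. J. Math. {\bf 83},
 563 (1961).
\end{thebibliography}
\end{document}
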